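\documentclass[a4paper,UKenglish,thm-restate]{lipics-v2021}
\nolinenumbers
\hideLIPIcs
\newcommand{\eps}{\varepsilon}
\newcommand{\Qs}{\mathcal{Q}}
\newcommand{\Tr}{\mathcal{T}}

\title{A Simpler Approach to Approximate Dynamic Nearest Neighbor Searching in a Polygonal Domain}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\titlerunning{Simpler Approximate Dynamic Nearest Neighbor Searching}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc[100]{Theory of computation~Computational Geometry}
\keywords{dynamic data structure, nearest neighbor search, polygonal domain}

\begin{document}
\maketitle

\begin{abstract}
Van der Laan, Staals, and Theunissen showed how to maintain $m$ point sites in a polygonal domain with $n$ vertices so that a $(1+\eps)$-approximate geodesic nearest neighbor of any point can be found quickly. Their structure takes $O(\frac{n+m}{\eps}\log n+\frac m\eps\log m)$ space, and queries and amortized updates take $O(\frac1{\eps^2}\log n+\frac1\eps\log n\log m+\frac1\eps\log^2m)$ time. We give a simpler proof of this theorem. We cover the domain once by thin triangles, and record in a table where each triangle meets $O(\log n)$ shortest path separators. This table replaces the recursive subpolygons, their Steiner graphs, and the persistent colored range reporting structure of the original proof. We also compute the anchor points on the separators directly with Dijkstra's algorithm, which gives a construction time of $O(\frac n{\eps^2}\log^2n)$.
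\end{abstract}

\section{Introduction}

In nearest neighbor searching we preprocess a set $S$ of $m$ sites in order to find, for a query point $q$, the site closest to $q$. When travel is restricted by obstacles, the sites lie in a polygonal domain $P$, and the relevant distance $d(q,s)$ is the length of a shortest path from $q$ to $s$ in $P$. We study the version in which sites are inserted and deleted. If $P$ has holes, the known structures that evaluate even a single distance exactly in polylogarithmic time need a large polynomial amount of space~\cite{BMS24}. It is therefore natural to ask only for an \emph{$\eps$-close} site, that is, a site $s$ with $d(q,s)\le(1+\eps)\min_{s'\in S}d(q,s')$. We give a new proof of the following theorem of van der Laan, Staals, and Theunissen~\cite{LST26}.

\begin{restatable}{theorem}{mainresult}\label{thm:main}
For a polygonal domain $P$ with $n$ vertices and a parameter $\eps\in(0,1]$, a dynamic set $S$ of $m$ sites in $P$ can be stored in $O(\frac{n+m}{\eps}\log n+\frac m\eps\log m)$ space so that
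\begin{itemize}
\item an $\eps$-close site for any $q\in P$ is found in $O(\frac1{\eps^2}\log n+\frac1\eps\log n\log m+\frac1\eps\log^2m)$ time,
\item an insertion takes $O(\frac1{\eps^2}\log n+\frac1\eps\log n\log m+\frac1\eps\log^2m)$ amortized time, and
\item a deletion takes $O(\frac1\eps\log n\log m+\frac1\eps\log^2m)$ amortized time.
\end{itemize}
The structure for $S=\emptyset$ is built in $O(\frac n{\eps^2}\log^2n)$ time.
\end{restatable}

The original proof cuts $P$ recursively into subpolygons. For each separator it builds a cone graph of the subpolygon, adds Steiner points, and applies Thorup's algorithm for anchor points~\cite{Thorup07}. It then augments these graphs for each site and query, and uses partially persistent colored range reporting to find where rays cross the separators. Our proof builds one graph for all of $P$, and finds crossings by table lookup. Apart from textbook tools, it relies only on Clarkson's cone diagram and on one shortest path tree.

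The analysis in the arXiv version of~\cite{LST26} yields a construction time that exceeds the bound of Theorem~\ref{thm:main} by a factor $\log\frac n\eps$. Our algorithm for anchor points attains the stated bound. It removes the same factor from their distance oracle, which we obtain along the way.

\begin{restatable}{theorem}{oracle}\label{thm:oracle}
For a polygonal domain $P$ with $n$ vertices and $\eps\in(0,1]$, there is a structure of size $O(\frac n\eps\log n)$, built in $O(\frac n{\eps^2}\log^2n)$ time, that approximates the distance between any two points of $P$ within a factor $1+\eps$ in $O(\frac1{\eps^2}\log n)$ time.
\end{restatable}

\subparagraph{Related Work.}
Exact dynamic nearest neighbor searching with polylogarithmic operations is possible in the plane~\cite{Chan20} and in a simple polygon~\cite{AAS18}. Brewer and Wang~\cite{BW26} treat weighted sites in a simple polygon. For domains with holes, Clarkson~\cite{Clarkson87} introduced cones to approximate shortest paths, and Chen~\cite{Chen95} combined them with trapezoidal maps to answer two-point queries. Thorup~\cite{Thorup07} obtained a compact $(1+\eps)$-approximate oracle by adding the separators and anchor points (also called portals or connections) developed for planar graphs~\cite{Klein02,Thorup04}.

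We keep the framework of~\cite{Thorup07,LST26}. Lemma~\ref{lem:step} is the usual cone argument, Lemma~\ref{lem:sep} is a form of the fundamental cycle decomposition~\cite{LT79,Thorup04}, and Lemma~\ref{lem:prune} is the usual thinning of anchor points~\cite{Thorup04,LM17,LST26}. The two search structures in Section~\ref{sec:nn} are essentially those of~\cite{LST26}; the second also appears in work on vertex-labeled planar graphs~\cite{LMN11,LM17}. Lemma~\ref{lem:vertex} uses evenly spaced anchor points at each distance scale, as in~\cite{LM17}, and limits the number of scales per vertex in the spirit of~\cite{KS97}.

\section{Global Approach}

We assume that $P$ is closed, connected, and bounded by disjoint simple polygons, and we work in the Real RAM. Let $k=\lceil20/\eps\rceil$ and $\delta=1/k$. We write $|ab|$ for the Euclidean length of segment $ab$, and read $\log x$ as $\log_2(x+2)$. We freely use plane sweep, trapezoidal maps, and triangulations~\cite{BCKO08}, as well as point location with linear space, $O(n\log n)$ preprocessing time, and $O(\log n)$ query time~\cite{ST86}.

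\subparagraph{Crossing a separator.}
Every point is linked to $O(k)$ vertices of $P$, one per cone. Typically, a path made of such links approximates the shortest path from $q$ to $s$. This path crosses a separator, and we want both $q$ and $s$ to have an anchor point that leads to the crossing. The difficulty is that the crossing may lie on the first or last link, which is unknown during preprocessing. However, every possible link lies in one of $O(nk)$ fixed thin triangles, which we call \emph{beams}. A beam is convex, so it meets a shortest path in a single segment, and we can store this segment in advance. The segment gives the crossing in constant time. Since the beam is thin, the two endpoints of the segment also serve the vertex at its apex for all possible crossings at once.

\subparagraph{Nearby pairs.}
The links fail only if $q$ sees $s$ before it sees any vertex in the same cone. Then either the cone is free of obstacles up to $s$, and a Euclidean range query finds a good site, or an edge of $P$ runs alongside the segment $qs$. In the latter case we place anchor points on that edge.

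\subparagraph{Organization.}
Section~\ref{sec:graph} establishes these three cases. Section~\ref{sec:labels} computes the anchor points and proves Theorem~\ref{thm:oracle}. Section~\ref{sec:nn} stores the sites in search trees and proves Theorem~\ref{thm:main}.

\section{Estimating distances using beams}\label{sec:graph}

\subsection{Cones and beams}

Divide the plane into $8k$ equal closed cones around the origin, and let $C_x$ be the translate of cone $C$ with apex $x$. The \emph{depth} of $p\in C_x$ is the length of the projection of $xp$ on the bisector of $C_x$. The cross-section at depth $y$ has length at most $\delta y$. Thus a point $p$ at depth $y$ satisfies $y\le|xp|\le(1+\delta)y$, and points $a,b\in C_x$ at depths $y_a\le y_b$ satisfy
\begin{equation}\label{eq:thin}
|xa|+|ab|\le(1+\delta)y_a+(y_b-y_a)+\delta y_b\le(1+2\delta)y_b\le(1+2\delta)|xb|.
\end{equation}
A point $x$ \emph{sees} $p$ if $xp\subseteq P$. The \emph{$C$-neighbor} of an interior point $x$ of $P$ is the vertex of least depth among those that $x$ sees in $C_x$, with ties broken by the order of a sweep along the bisector. Its depth is $h_C(x)$. If there is no such vertex, then $h_C(x)=\infty$.

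\begin{lemma}[Clarkson~\cite{Clarkson87}]\label{lem:clarkson}
Fix a cone $C$. The points with a given $C$-neighbor form a polygonal cell. The cells have total complexity $O(n)$ and can be computed in $O(n\log n)$ time.
\end{lemma}

\begin{lemma}\label{lem:convex}
Let $x$ be an interior point of $P$, and let $h=h_C(x)$.
\begin{enumerate}
\item[(i)] If a path in $P\cap C_x$ stays at depth less than $h$ and $x$ sees its first point, then $x$ sees the whole path. In particular, the path contains no vertex.
\item[(ii)] The points of $C_x$ of depth at most $h$ that $x$ sees form a convex set.
\end{enumerate}
\end{lemma}

\begin{proof}
A segment in $P$ that starts in the interior and contains no vertex can meet $\partial P$ only at its other end, and only transversally. This applies to $xp$ whenever $x$ sees a point $p\in C_x$ of depth less than $h$. Hence $x$ sees all points of $P$ near such a point $p$. As visibility is also a closed condition, (i) follows.

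For $y<h$, let $W_y$ be the set of points of $C_x$ of depth at most $y$ that $x$ sees. By (i), it is a connected component of the intersection of $P$ with a triangle, and it contains no vertex of $P$. So $W_y$ is a polygon without reflex corners, and is convex. The set in (ii) is the closure of the union of the nested sets $W_y$.
\end{proof}

The cell of a vertex $v$ is star-shaped around $v$. Indeed, let $x$ be in the cell, and let $x'\ne v$ lie on $xv$. If $x'$ saw a vertex $u\in C_{x'}\subseteq C_x$ that precedes $v$, then by (i) $x$ would see every point of $x'u$ before $u$. It would thus see $u$ as well, contradicting the choice of $v$.

We can therefore split the cell into a fan of closed triangles around $v$. These are the \emph{beams} with \emph{apex} $v$. Each lies in $P$ and in the reversed cone $(-C)_v$. The beams of one cone have disjoint interiors, and there are $O(n)$ of them.

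\subparagraph{The graph $G$.}
For every beam $f$ and every vertex $x\in f$ other than its apex $v$, we call the segment $xv\subseteq f$ a \emph{link} of $x$. There are $O(n)$ such links per cone, since a vertex lies in at most two beams of that cone of which it is not a corner. A sweep per cone finds all links in $O(nk\log n)$ total time. Let $G$ be the undirected graph on the vertices of $P$ whose edges are the links, weighted by length. We keep one copy of parallel edges, so $G$ has $O(n\min(k,n))$ edges.

\subsection{Connecting arbitrary points}

For a site or query point $x$ and each cone $C$, we compute the following.
\begin{itemize}
\item The beam of $C$ that contains $x$, if there is one. The segment from $x$ to its apex is a \emph{link} of $x$.
\item The first points of $\partial P$ hit by four \emph{rays} from $x$: the two that bound $C_x$, and the two perpendicular to its bisector.
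\item The \emph{free triangle} $T_C(x)$. This is $C_x$ cut off at depth $\min(h_C(x),y_1,y_2)$, where $y_1$ and $y_2$ are the depths at which the bounding rays hit $\partial P$. By Lemma~\ref{lem:convex}(ii) it lies in $P$.
\end{itemize}
Point location among the beams and in $O(k)$ trapezoidal maps of $P$ gives all of this in $O(k\log n)$ time, using $O(nk)$ space and $O(nk\log n)$ preprocessing time.

These definitions apply directly when $x$ is \emph{generic}, meaning that it lies on no edge of these subdivisions. Within an open cell of their overlay, the beams and the edges hit are fixed, and the links, hit points, and triangles extend continuously to the closure of the cell. We perturb any other site or query symbolically into one incident cell in $P$, the same for all cones, and use the limiting objects. This includes sites and queries that coincide with a vertex.

Let $\lambda=1+3\delta$, and note that $\lambda(1-\delta)\ge1+\delta$.

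\begin{lemma}\label{lem:step}
Let $x$ be generic and $z\in P$. Either $x$ sees $z$ in some cone $C_x$ at depth less than $h_C(x)$, or $x$ has a link $xv$ with $|xv|+\lambda d(v,z)\le\lambda d(x,z)$.
\end{lemma}

\begin{proof}
Let $xp$ be the first segment of a shortest path to $z$, so $p$ is a vertex or $p=z$. Choose $C$ with $p\in C_x$, and let $h=h_C(x)$. If $p$ has depth less than $h$, it is not a vertex, and the first alternative holds. Otherwise, let $v$ be the $C$-neighbor of $x$, and let $p'$ be the point of $xp$ at depth $h$. By Lemma~\ref{lem:convex}(ii), $v$ sees $p'$. So $d(v,z)\le\delta h+d(p',z)\le d(x,z)-(1-\delta)h$, while $|xv|\le(1+\delta)h\le\lambda(1-\delta)h$.
\end{proof}

\begin{lemma}\label{lem:spanner}
Let $z$ be a vertex. Every vertex $x$ has a path to $z$ in $G$ of length at most $\lambda d(x,z)$. The same holds for generic $x$, with a path that starts with a link of $x$ and continues in $G$.
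\end{lemma}

\begin{proof}
Since $z$ is a vertex, the first alternative of Lemma~\ref{lem:step} cannot occur. So the second claim follows from the first, which we prove by induction on $d(x,z)$. For $x\ne z$, take generic points $x_i\to x$ with $d(x_i,z)<d(x,z)$, close to a shortest path from $x$ to $z$. Apply Lemma~\ref{lem:step} to each of them. Infinitely many use the same beam $f$, with apex $v$ say. Then $x\in f$ and $d(v,z)<d(x,z)$, so $xv$ is an edge of $G$. In the limit, $|xv|+\lambda d(v,z)\le\lambda d(x,z)$, and induction applies to $v$.
\end{proof}

\begin{lemma}\label{lem:cases}
For all $q,s\in P$, at least one of the following holds.
\begin{enumerate}
\item[(a)] The point $s$ lies in a free triangle of $q$.
\item[(b)] A ray of $q$ and a ray of $s$ hit the same edge of $P$, in points $a$ and $b$ with $|qa|+|ab|+|bs|\le\lambda d(q,s)$.
\item[(c)] A link of $q$, a possibly trivial path in $G$, and a link of $s$ form a path from $q$ to $s$ of length at most $\lambda d(q,s)$.
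\end{enumerate}
\end{lemma}

\begin{proof}
The three conditions are closed and $d$ is continuous, so we may assume that $q$ and $s$ are generic. Apply Lemma~\ref{lem:step} to $q$ and $s$. If it gives a link $qv$, then Lemma~\ref{lem:spanner}, applied to $s$ and $v$, yields (c).

Otherwise $q$ sees $s$ in a cone $C_q$ at depth $y<h_C(q)$. If (a) fails, a bounding ray of $C_q$ hits an edge $e$ in a point $a$ of depth less than $y$. Follow $e$ from $a$ into the cone. By Lemma~\ref{lem:convex}(i), $e$ does not end while it is in the cone at depth at most $y$. Nor does it reach the other bounding ray before depth $y$, since it would then block $qs$. So it reaches a point $b\in C_q$ of depth $y$ that $q$ sees. By Lemma~\ref{lem:convex}(ii), $q$ sees all of $sb$. This segment thus lies in $P$ and contains no vertex, so a perpendicular ray of $s$ first hits $\partial P$ in $b$. By~\eqref{eq:thin}, $|qa|+|ab|+|bs|\le(1+2\delta)y+\delta y\le\lambda|qs|$, which is (b).
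\end{proof}

\section{A data structure for distance queries}\label{sec:labels}

\subsection{Separators}

A \emph{separator} is a shortest path $Q$ in $P$, some of whose edges are \emph{marked}. The \emph{position} $t(a)$ of $a\in Q$ is its distance from a fixed end of $Q$, so $d(a,b)=|t(a)-t(b)|$ for $a,b\in Q$. We store only the marked edges and the positions of their endpoints.

\begin{lemma}\label{lem:sep}
In $O(n\log n)$ time we can construct $O(n)$ separators with $O(n)$ marked edges in total, and a structure of size $O(n)$ that reports for any $x\in P$ a set $\Qs(x)$ of $O(\log n)$ separators in $O(\log n)$ time, with the following property. Every path $\gamma$ in $P$ that contains a vertex meets a marked edge of a separator that belongs to $\Qs(x)$ for all $x\in\gamma$.
\end{lemma}

\begin{proof}
Compute the tree of shortest paths from a vertex $o$ to all vertices, in $O(n\log n)$ time~\cite{HS99}. Its edges do not cross. Extend it to a triangulation of $P$, and add curves outside $P$ to obtain a triangulation of the sphere. The duals of the non-tree edges form a spanning tree on the faces, of maximum degree three. Such a tree has an edge whose removal leaves at most $3/4$ of the faces in either part. Splitting recursively gives a binary tree $\Tr$ of height $O(\log n)$ whose leaves are the faces.

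Assign each triangulation edge in $P$ to the lowest common ancestor of its two faces. Suppose that node $\nu$ removes the dual of $uv$. The faces below its two children lie on opposite sides of the cycle that $uv$ closes in the shortest path tree, so every edge assigned to $\nu$ is on this cycle. The separators of $\nu$ are the tree paths from $o$ to $u$ and to $v$, and the segment $uv$ if that edge lies in $P$. We mark each edge assigned to $\nu$ on one separator that contains it, found by an ancestor test. Finally, $\Qs(x)$ consists of the separators of all ancestors of a fixed triangle of $P$ containing $x$, found by point location.

Given $\gamma$, let $\nu$ be the lowest common ancestor of all closed faces that meet $\gamma$. There are at least two such faces, as $\gamma$ contains a vertex. The separators of $\nu$ belong to $\Qs(x)$ for every $x\in\gamma$. Since $\gamma$ is connected, one of its points lies in faces below both children of $\nu$. Among the faces around this point, two consecutive ones lie below different children. Their common edge meets $\gamma$. If the point is a vertex, this edge could be a curve outside $P$. To include that case, we also assign each such curve to the lowest common ancestor of its faces, and mark its two endpoints as degenerate edges. They lie on the cycle of that node, and hence on one of its two tree paths. In all cases, $\gamma$ meets a marked edge of a separator of $\nu$.
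\end{proof}

Let $G_Q$ be the subgraph of $G$ induced by the vertices $v$ with $Q\in\Qs(v)$. Every vertex stores its data for $\Qs(v)$ in an array indexed by the levels of $\Tr$. So we can test whether $v$ is in $G_Q$, and access its data for $Q$, in constant time.

\subparagraph{Intersecting beams with separators.}
Let $f$ be a beam whose apex is in $G_Q$. As $f$ is convex and lies in $P$, the only shortest path between two of its points is straight. So $f\cap Q$ is a segment, possibly degenerate or empty. Let $I_Q(f)$ be its smallest subsegment that contains all marked points of $Q$ in $f$. We store $I_Q(f)$ and the positions of its endpoints with $f$, using $O(nk\log n)$ space in total.

To compute these segments, fix $Q$ and a cone, and overlay the marked edges with the beams of that cone whose apex is in $G_Q$. Each side of a beam meets $Q$ in a connected set, so the overlay has size linear in its input. All these sweeps together take $O(nk\log^2n)$ time.

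If a link in beam $f$ meets $I_Q(f)$, we fix one point of the intersection and call it the \emph{crossing} of the link with $Q$. We can find this point and its position in constant time.

\subsection{Anchor points for vertices}

An \emph{anchor} of a point $x$ on a shortest path $Q$ is a pair $(a,w)$ with $a\in Q$ and \emph{weight} $w\ge d(x,a)$. Any two anchors of $x$ satisfy
\begin{equation}\label{eq:close}
d(a,a')\le w+w'.
\end{equation}
A set $A$ of anchors of $x$ estimates the distance from $x$ to $z\in Q$ as
\[F_A(z)=\min_{(a,w)\in A}\bigl(w+d(a,z)\bigr).\]

\begin{lemma}\label{lem:prune}
Let $A$ be a set of anchors of $x$ on $Q$, given as $\ell$ lists sorted by position. In $O(|A|+\ell k)$ time we can find a sorted subset $A'$ of size $O(k)$ with $F_{A'}\le(1+\delta)F_A$.
\end{lemma}

\begin{proof}
Keep a lightest anchor $(a_0,r)$. We treat the anchors at positions $t\ge t(a_0)$; the others are symmetric. The \emph{gain} of $(a,w)$ is $g=r+d(a_0,a)-w$, and $g\le2r$ by~\eqref{eq:close}. For $j=1,\dots,2k$, keep the first anchor with gain at least $j\delta r$, if any. In each list the first such anchor only moves forward as $j$ grows, so one scan per list suffices.

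If $(a,w)$ has gain $g\le\delta r$, then $r+d(a_0,a)\le w+\delta r$. Otherwise we kept an anchor $(a',w')$ between $a_0$ and $a$ with gain $g'>g-\delta r$, and then $w'+d(a',a)=w+g-g'<w+\delta r$. In both cases $F_{A'}(a)\le(1+\delta)w$, and the triangle inequality finishes the proof.
\end{proof}

\subparagraph{Seeds.}
Each vertex $u$ of $G_Q$ starts with a set $D_Q(u)$ of anchors, its \emph{seeds}. These are the pairs $(z,|uz|)$ where $z$ is the crossing of a link of $u$, or an endpoint of $I_Q(f)$ for a beam $f$ with apex $u$. There are $O(nk\log n)$ seeds in total. If $f$ has apex $u$ and $z\in I_Q(f)$, then one endpoint of $I_Q(f)$ has at most the depth of $z$ in the reversed cone at $u$. So~\eqref{eq:thin} gives
\begin{equation}\label{eq:seed}
F_{D_Q(u)}(z)\le(1+2\delta)|uz|.
\end{equation}
This inequality also holds, trivially, when $z$ is the crossing of a link of $u$.

\begin{lemma}\label{lem:vertex}
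In $O(nk^2\log^2n)$ total time we can compute, for every separator $Q$ and every vertex $v$ of $G_Q$, a sorted set $A_Q(v)$ of $O(k)$ anchors such that, for all $u$ in $G_Q$ and $z\in Q$,
\[F_{A_Q(v)}(z)\le(1+\delta)(1+3\delta)\bigl(d_{G_Q}(v,u)+F_{D_Q(u)}(z)\bigr).\]
\end{lemma}

\begin{proof}
Fix $Q$. Carrying a seed along a path in $G_Q$, and adding the length of the path to its weight, gives a \emph{derived} anchor of the last vertex. We compute sets $B(v)$ of $O(k\log k)$ anchors such that $F_{B(v)}(a)\le(1+3\delta)w$ for every derived anchor $(a,w)$ of $v$. Sorting $B(v)$ and applying Lemma~\ref{lem:prune} then gives $A_Q(v)$.

\emph{Algorithm.} Run Dijkstra's algorithm from all seeds at once to find a lightest derived anchor $(a_v,r_v)$ of each vertex $v$, and put it in $B(v)$. Vertices that are not reached can be ignored. For each edge $uv$, in both directions, give $v$ the extra seed $(a_u,r_u+|uv|)$.

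Next, scan the positive numbers $2^ir_v$, for all $v$ and $0\le i\le\lceil\log_2k\rceil$, in decreasing order. Keep the first, and every later one that is at most half the last one kept. We call the kept numbers \emph{scales}. For every $w\in[r_v,kr_v)$ there is a scale $R$ with $w\le R<4w$.

A vertex $v$ is \emph{active} at scale $R$ if $\delta R/4\le r_v\le R$. This happens at $O(\log k)$ scales. At each scale $R$, sort the seeds of the active vertices by position. Cut them into groups, each of which takes the first unused seed and all seeds within distance $\delta R/4$ after it. For each group, run Dijkstra's algorithm from its seeds in the subgraph induced by the active vertices, ignoring weights above $R$. Every vertex $v$ that is reached adds the anchor found to $B(v)$.

By~\eqref{eq:close}, the anchors that $v$ finds at scale $R$ lie in an interval of length $2R$. Such an interval meets at most $8k+2$ groups. So $O(k\log k)$ runs reach $v$ in total.

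\emph{Correctness.} Let $(a,w)$ be an anchor of $v$ derived along a path $\pi$. If $w\ge kr_v$, then~\eqref{eq:close} gives $r_v+d(a_v,a)\le w+2r_v\le(1+2\delta)w$. Otherwise take a scale $R$ with $w\le R<4w$. At this scale $v$ is active. We claim that some anchor $(a_1,w_1)$ of $v$, obtained by carrying a seed through active vertices only, satisfies
\[w_1\le w\qquad\text{and}\qquad w_1+d(a_1,a)\le(1+2\delta)w.\]
If all of $\pi$ is active, take $(a,w)$. Otherwise let $u$ be the last inactive vertex of $\pi$, and let $w_u$ be the weight on arrival at $u$. As $r_u\le w_u\le R$, inactivity means that $r_u<\delta R/4<\delta w$. Carry the extra seed that $u$ gave to its successor along the rest of $\pi$. This yields $(a_1,w_1)=(a_u,\,w-w_u+r_u)$, and $d(a_u,a)\le r_u+w_u$ by~\eqref{eq:close}. So $w_1+d(a_1,a)\le w+2r_u$, and the claim follows.

The run for the group of this seed gives $v$ an anchor of weight at most $w_1$, at distance at most $\delta R/4<\delta w$ from $a_1$. Hence $F_{B(v)}(a)\le(1+3\delta)w$.

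\emph{Running time.} With Fibonacci heaps~\cite{FT87}, a run costs $O(1)$ per seed in its group and $O(\deg v+\log n)$ per vertex $v$ reached. Every vertex lies in $O(\log n)$ graphs $G_Q$, so the vertices reached cost $O(k\log k\cdot(\min(k,n)+\log n)\cdot n\log n)$ in total. The rest of the work is dominated by sorting $O(nk\log k\log n)$ seeds and anchors, at $O(\log(nk))$ each. Both $\min(k,n)\log k$ and $\log k\log(nk)$ are $O(k\log n)$, so the total time is $O(nk^2\log^2n)$.
\end{proof}

\subsection{Anchor points for arbitrary points}

Let $x$ be a site or query point, and let $Q\in\Qs(x)$. For every link $xv$ with $v$ in $G_Q$, collect the list $A_Q(v)$ with its weights increased by $|xv|$. If the link has a crossing $z$ with $Q$, also collect $(z,|xz|)$. Lemma~\ref{lem:prune} reduces these $O(k)$ lists to a set $L_Q(x)$ of $O(k)$ anchors in $O(k^2)$ time.

An edge of $P$ is a shortest path too. Whenever a ray of $x$ hits an edge in a point $a$, we give $x$ the anchor $(a,|xa|)$ on that edge. We refer to separators and edges of $P$ together as \emph{tracks}. The \emph{label} of $x$ consists of its free triangles, its $O(k)$ anchors on edges, and the sets $L_Q(x)$.

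\begin{lemma}\label{lem:label}
After $O(nk^2\log^2n)$ preprocessing time, and with $O(nk\log n)$ space, we can compute the label of any point in $O(k^2\log n)$ time. A label has size $O(k\log n)$. For all $q,s\in P$, either $s$ lies in a free triangle of $q$, or their labels contain anchors $(a,w)$ and $(b,w')$ on a common track with $w+d(a,b)+w'\le(1+\eps)d(q,s)$.
\end{lemma}

\begin{proof}
The time and space bounds were shown above. Cases (a) and (b) of Lemma~\ref{lem:cases} give the last claim at once, so let $\gamma$ be the path from case (c). By Lemma~\ref{lem:sep}, some link of $\gamma$ meets a marked edge of a separator $Q\in\Qs(q)\cap\Qs(s)$, and all vertices of $\gamma$ are in $G_Q$. This link thus has a crossing $z$. Let $\ell_q$ and $\ell_s$ be the lengths of the two parts into which $z$ splits $\gamma$, and let $\mu=(1+\delta)^2(1+2\delta)(1+3\delta)$.

We claim that $F_{L_Q(q)}(z)\le\mu\ell_q$. If the crossed link is that of $q$, then we collected $(z,\ell_q)$, and Lemma~\ref{lem:prune} proves the claim. Otherwise $\gamma$ follows a link $qv$, a path in $G_Q$ from $v$ to an endpoint $u$ of the crossed link, and then the segment $uz$. Either the crossed link is a link of $u$, or $u$ is the apex of its beam, so~\eqref{eq:seed} holds. Lemmas~\ref{lem:prune} and~\ref{lem:vertex} now give
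\[F_{L_Q(q)}(z)\le(1+\delta)\bigl(|qv|+F_{A_Q(v)}(z)\bigr)\le\mu\bigl(|qv|+d_{G_Q}(v,u)+|uz|\bigr)\le\mu\ell_q.\]
Symmetrically, $F_{L_Q(s)}(z)\le\mu\ell_s$. The two anchors that attain these values satisfy $w+d(a,b)+w'\le\mu(\ell_q+\ell_s)\le\mu\lambda d(q,s)$, and $\mu\lambda\le e^{10\delta}\le e^{\eps/2}\le1+\eps$.
\end{proof}

To estimate $d(q,s)$, we compute both labels. If $s$ lies in a free triangle of $q$, we return $|qs|$. Otherwise we minimize $w+d(a,b)+w'$ over the $O(k^2\log n)$ pairs of anchors on common tracks. No such sum is less than $d(q,s)$, so we obtain:

\oracle*

\section{Dynamic nearest neighbor searching}\label{sec:nn}

Each alternative of Lemma~\ref{lem:label} calls for one standard search structure.

\subsection{Searching in a cone}

\begin{lemma}\label{lem:range}
For a cone $C$, we can store $m$ points in $O(m\log m)$ space so that a point of least depth in a query cone $C_q$ is found in $O(\log^2m)$ time. Updates take $O(\log^2m)$ amortized time.
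\end{lemma}

\begin{proof}
In coordinates along the two bounding directions of $C$, the cone $C_q$ is a quadrant. The order of the points by depth does not depend on $q$. So it suffices to use a dynamic two-dimensional range tree~\cite{WL85} in which every node of a secondary tree stores the first point of its subtree in this order.
\end{proof}

\subsection{Searching on a track}

\begin{lemma}\label{lem:line}
We can store $N$ anchors on a track in $O(N)$ space so that, given the position of a point $a$ on the track, an anchor $(b,w')$ minimizing $w'+d(a,b)$ is found in $O(\log N)$ time. Updates take $O(\log N)$ time.
\end{lemma}

\begin{proof}
Use a balanced search tree ordered by position, in which every node stores the minimizers of $w'-t(b)$ and of $w'+t(b)$ in its subtree. The answer minimizes either the first quantity over $t(b)\le t(a)$ or the second over $t(b)\ge t(a)$.
\end{proof}

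\subsection{The complete data structure}

We build the structure of Lemma~\ref{lem:label}. For each cone we store all of $S$ in the structure of Lemma~\ref{lem:range}, ignoring the obstacles. For each track we use Lemma~\ref{lem:line} to store the anchors that the labels of the sites have on it. There are $O(km)$ such anchors per track.

\subparagraph{Space and construction time.}
The static part takes $O(nk\log n)$ space and $O(nk^2\log^2n)$ time, and all search trees start out empty. The anchors of the sites take $O(mk\log n)$ space, and the range trees take $O(mk\log m)$ space.

\subparagraph{Answering a query.}
We compute the label of $q$ and collect candidates, each with an estimate. For each cone $C$, we find a site $s$ of least depth in $C_q$. If $s\in T_C(q)$, it is a candidate with estimate $|qs|$. For each anchor $(a,w)$ of $q$, we find the best anchor $(b,w')$ stored on the same track. Its site is a candidate with estimate $w+d(a,b)+w'$. We report a candidate with the smallest estimate.

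Every estimate is at least the distance from $q$ to the candidate. Let $s^*$ be a nearest site. If $s^*\in T_C(q)$ for some $C$, then the site $s$ found for $C$ has at most the depth of $s^*$. So $s\in T_C(q)$ and $|qs|\le(1+\delta)|qs^*|$. Otherwise Lemma~\ref{lem:label} provides an estimate of at most $(1+\eps)d(q,s^*)$. Hence the reported site is $\eps$-close. The query time is
\[O\bigl(k^2\log n+k\log n\log(km)+k\log^2m\bigr)=O\bigl(k^2\log n+k\log n\log m+k\log^2m\bigr).\]

\subparagraph{Updates.}
To insert a site, we compute its label, insert its anchors on their tracks, and insert the site in the $O(k)$ range trees. The amortized time obeys the same bound as a query. The site keeps pointers to its anchors, so a deletion takes $O(k\log n\log(km)+k\log^2m)$ amortized time. We charge the term $O(k\log n\log k)$ in this bound to the insertion of the site, where $O(k^2\log n)$ absorbs it. This leaves $O(k\log n\log m+k\log^2m)$ for the deletion. Since $k=O(1/\eps)$, we have proved:

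\mainresult*

\end{document}
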